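# Lexicographic Gröbner strata beyond the étale locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lederer determined the dimension and the number of components of the locus of reduced schemes in a lexicographic Gröbner stratum. We strengthen his theorem and find its limits, in terms of the embedding dimension $e$ of the successive coordinate projections. For $e=0$ the stratum is smooth over $\mathbb Z$, and his homeomorphism is an isomorphism. For $e\le1$ his formulas for the dimension and the number of irreducible components still hold. For $e\le2$ every singularity type of finite type over $\mathbb Z$ occurs, already in three variables.

## 1. Introduction

We use the lexicographic order with $x_1\succ\dots\succ x_n$. Let $\Delta\subset\mathbb N^n$ be a finite nonempty standard set. Let $H^\Delta$ be the affine scheme of finite type over $\mathbb Z$ that represents monic ideals with standard set $\Delta$ [L1]. Thus $H^\Delta\otimes k=\mathrm{Hilb}^{\prec\Delta}_{S/k}$. Write $H^\Delta_{\rm et}$ for the open locus of étale families, and put
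$$D(\Delta)=\sum_{j=1}^n\#q_j(\Delta),\qquad q_j(\beta)=(\beta_j,\dots,\beta_n).$$

A *C4 decomposition* of $\Delta$ is a multiset of nonempty standard sets $\Delta_1,\dots,\Delta_h\subset\mathbb N^{n-1}$ such that
$$\#\{j:(\alpha,j)\in\Delta\}=\#\{i:\alpha\in\Delta_i\}\quad\text{for all }\alpha\in\mathbb N^{n-1}.\tag{1}$$
Necessarily $h=\#q_n(\Delta)$. Put $d(\Delta)=1$ for $n=1$. For $n\ge2$ put
$$d(\Delta)=\sum\ \prod_\Gamma\binom{d(\Gamma)+m_\Gamma-1}{m_\Gamma},$$
where the sum is over C4 decompositions and $m_\Gamma$ is the multiplicity of $\Gamma$ in the decomposition.

### Previously known results

Lederer [L2] constructed the Connect Four morphism $\tau:Y^\Delta\to H^\Delta$ and proved the following.

* The morphism $\tau$ is an immersion, and its restriction $\tau^{\rm et}$ is a homeomorphism onto the étale locus.
* If $\operatorname{Spec}k$ is irreducible, then $H^\Delta_{\rm et}\otimes k$ has $d(\Delta)$ irreducible components and $d(\Delta)$ connected components, all of relative dimension $D(\Delta)$.
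* The full stratum, about which Sturmfels had asked, can have further components.

For $n\le2$ the full strata are affine spaces [ES, CV]. Later work treats the enumeration of C4 decompositions [ELR] and the relation with Białynicki-Birula schemes [EL].

Vakil's Murphy's law [V] is known for certain related spaces. Erman proved it for Hilbert function strata [E], and Jelisiejew proved it up to retraction for the Hilbert scheme of points of $\mathbb A^{16}$ [J]. Neither result covers lexicographic strata in three variables.

I know of no later strengthening of Lederer's theorem. This account of the literature is from memory.

### New results

For a finite subscheme $Z\subset\mathbb A^n$, let $p_j(Z)$ be the scheme defined by the elimination ideal $I_Z\cap k[x_j,\dots,x_n]$. Let $H^\Delta_e\subset H^\Delta$ be the open subscheme whose geometric points are those $Z$ for which $p_2(Z),\dots,p_n(Z)$ have embedding dimension at most $e$ everywhere. No condition is imposed on $Z$ itself. We have
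$$H^\Delta_{\rm et}\subset H^\Delta_0\subset H^\Delta_1\subset\dots\subset H^\Delta_{n-1}=H^\Delta .$$
A finite scheme of embedding dimension at most one is called *curvilinear*.

**Theorem A.**

1. Over every ring, $\tau$ is an open immersion and $\tau^{\rm et}$ is an isomorphism of schemes.
2. $H_0^\Delta$ is a disjoint union of $d(\Delta)$ open subschemes. Each is smooth over $\mathbb Z$ of relative dimension $D(\Delta)$, and its fibres are geometrically irreducible and meet $H^\Delta_{\rm et}$.

Hence, if $\operatorname{Spec}k$ is connected (respectively irreducible), then $H_0^\Delta\otimes k$ and $H^\Delta_{\rm et}\otimes k$ have exactly $d(\Delta)$ connected (respectively irreducible) components.

**Theorem B.**

1. The étale locus is dense in every geometric fibre of $H_1^\Delta$. Hence, if $\operatorname{Spec}k$ is irreducible, then $H_1^\Delta\otimes k$ has exactly $d(\Delta)$ irreducible components, and its fibres have pure dimension $D(\Delta)$.
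2. Let $W\subset\mathbb A^{n-1}$ be any non-curvilinear finite scheme over an algebraically closed field. Then some finite $Z\subset\mathbb A^n$ with $p_2(Z)=W$ lies outside the closure of the étale locus of its stratum.

In particular, a finite scheme $W\subset\mathbb A^2$ is curvilinear if and only if every finite $Z\subset\mathbb A^3$ with projection $W$ is a limit of reduced schemes with the same initial ideal.

A *singularity type* is a class of pointed schemes of finite type over $\mathbb Z$ under the equivalence relation generated by smooth pointed morphisms [V].

**Theorem C.** For each $n\ge3$, every singularity type occurs on $H_2^\Delta$ for some $\Delta\subset\mathbb N^n$. It occurs at a point whose scheme $Z$ itself has embedding dimension at most two.

For example, lexicographic strata in three variables can have generically nonreduced components. For every prime $p$, they can have components lying entirely in characteristic $p$. No retraction is involved, and the bound $n\ge3$ is optimal.

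By a standard consequence of Fogarty's theorem [F], the schemes $Z$ in Theorem C are smooth points of the Hilbert scheme on its good component. So restricting to the good component does not remove these singularities. We make no claim about singularities of $\mathrm{Hilb}(\mathbb A^3)$ itself.

## 2. Monic ideals

Let $I\subset B[x_1,\dots,x_n]$ be an ideal and let $\alpha\in\mathbb N^s$, with $s\le n$. Regard elements of $I$ as polynomials in $x_1,\dots,x_s$. Let
$$L_\alpha(I)\subset B[x_{s+1},\dots,x_n]$$
be the ideal of coefficients of $x^\alpha$ in those elements of $I$ whose exponents are all $\preceq\alpha$. Since the order is lexicographic,
$$L_\beta(L_\alpha(I))=L_{(\alpha,\beta)}(I).\tag{2}$$
The formation of $L_\alpha$ is compatible with dividing the coefficient ring by an ideal contained in $I$. It is also compatible with product decompositions of the resulting ring.

The ideal $I$ is *monic with standard set $\Delta$* if, for $\alpha\in\mathbb N^n$, we have $L_\alpha(I)=0$ when $\alpha\in\Delta$ and $L_\alpha(I)=B$ otherwise. We then write $\operatorname{in}(I)$ for the corresponding monomial ideal. In one variable, monic ideals are those generated by a monic polynomial.

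**Lemma 1.**

(a) $I$ is monic with standard set $\Delta$ if and only if $B[x]/I$ is locally free of rank $\#\Delta$ and every $x^\alpha$ with $\alpha\notin\Delta$ is the leading term of an element of $I$.

(b) Being monic with standard set $\Delta$ is preserved by base change. Two nested monic ideals with the same standard set are equal.

(c) Fix $s$. Then $I$ is monic with standard set $\Delta$ if and only if each $L_\alpha(I)$, $\alpha\in\mathbb N^s$, is monic with standard set $\{\beta:(\alpha,\beta)\in\Delta\}$. In that case $L_\alpha(I)$ commutes with base change.

(d) Let $I$ be monic and let $\bar B\neq0$ be a quotient of $B$. An element of $I\bar B[x]$ with leading term $x^\alpha$ lifts to an element of $I$ with leading term $x^\alpha$.

*Proof.* Under either condition in (a), the division algorithm shows that the monomials in $\Delta$ span the quotient. They are independent exactly when no nonzero element of $I$ has its leading exponent in $\Delta$. They are also independent exactly when the quotient is locally free of rank $\#\Delta$. This proves (a), and (b) follows.

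The first assertion of (c) is (2). The second follows from (b), applied to the inclusion of the extension of $L_\alpha(I)$ in $L_\alpha(IB'[x])$.

For (d), lift the lower coefficients arbitrarily and subtract the normal form modulo $I$. ∎

By (c) with $\alpha=0$, the projections $p_j$ of the universal family are finite flat over $H^\Delta$ and commute with base change. Embedding dimension is upper semicontinuous and finite morphisms are closed, so $H_e^\Delta$ is indeed open. Subalgebras of reduced algebras are reduced, so $H^\Delta_{\rm et}\subset H_0^\Delta$.

## 3. Proof of Theorem A

Let $n\ge2$ and $h=\#q_n(\Delta)$. The universal elimination ideal in the variable $x_n$ is generated by a monic polynomial of degree $h$. Let $V\subset H^\Delta$ be the open set where its discriminant is invertible. Let $\widetilde V\to V$ be the étale $S_h$-torsor of orderings of its roots. Let $\mathrm{Conf}_h\subset\mathbb A^h$ be the complement of the diagonals.

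**Lemma 2.** There is an $S_h$-equivariant isomorphism
$$\widetilde V\cong\coprod_{(\Delta_1,\dots,\Delta_h)}\mathrm{Conf}_h\times\prod_iH^{\Delta_i},\tag{3}$$
where the union is over ordered C4 decompositions. The map to $H^\Delta$ is $(b_i,J_i)_i\mapsto\bigcap_i(J_i,x_n-b_i)$. The preimage of $H_e^\Delta$ (respectively $H^\Delta_{\rm et}$) is obtained by replacing each $H^{\Delta_i}$ with $H_e^{\Delta_i}$ (respectively $H^{\Delta_i}_{\rm et}$).

*Proof.* It suffices to compare points over noetherian rings $B$ with connected spectrum. Fix $(b_i)\in\mathrm{Conf}_h(B)$. By the Chinese remainder theorem, ideals $I$ containing $\prod_i(x_n-b_i)$ correspond to tuples of ideals $J_i\subset B[x_1,\dots,x_{n-1}]$. For $\alpha\in\mathbb N^{n-1}$,
$$B[x_n]/L_\alpha(I)\cong\prod_iB/L_\alpha(J_i).$$

If $I$ is monic, the left side is free. Each cyclic module $B/L_\alpha(J_i)$ is then projective, so $L_\alpha(J_i)$ is $0$ or $B$ by connectedness. Thus each $J_i$ is monic, and comparing ranks gives (1).

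Conversely, suppose that the $J_i$ are monic with standard sets $\Delta_i$. Then $L_\alpha(I)$ is generated by $\prod_{i:\alpha\in\Delta_i}(x_n-b_i)$, and Lemma 1(c) applies.

The last assertion holds because, for $j<n$, the scheme $p_j(V(I))$ is the disjoint union of the schemes $p_j(V(J_i))\times\{b_i\}$. ∎

The quotient of the right side of (3) by $S_h$ is Lederer's $Y^\Delta$, and the induced map is $\tau$. Hence $\tau$ is an isomorphism onto $V$, also after any base change. Restricting to the étale loci proves part 1.

We prove part 2 by induction on $n$. For $n=1$, $H_0^\Delta$ is the affine space of monic polynomials of degree $\#\Delta$, and the claim is clear.

For $n\ge2$ we have $H_0^\Delta\subset V$. By induction, its preimage in $\widetilde V$ is a disjoint union of pieces $\mathrm{Conf}_h\times\prod_iC_i$, where $C_i$ is one of the $d(\Delta_i)$ pieces of $H_0^{\Delta_i}$. These are smooth, and their fibres are geometrically irreducible and meet the étale locus.

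Their relative dimension is $h+\sum_iD(\Delta_i)$. For $j<n$, summing (1) over those $\alpha$ with $\alpha_1=\dots=\alpha_{j-1}=0$ gives $\#q_j(\Delta)=\sum_i\#q_j(\Delta_i)$. So this dimension is $D(\Delta)$.

The images of the pieces in $H_0^\Delta$ are open and inherit these properties. Two images coincide if the pieces lie in the same $S_h$-orbit, and are disjoint otherwise. The orbits correspond to multisets of pairs $(\Delta_i,C_i)$, and there are $d(\Delta)$ of these.

Finally, an open surjection with irreducible fibres over a connected (respectively irreducible) space has connected (respectively irreducible) source. This gives the last assertion. ∎

## 4. Proof of Theorem B

Let $k$ be algebraically closed. Let $O$ be the integral closure of $k[[t]]$ in an algebraic closure of $k((t))$. It is a valuation ring with residue field $k$, and every monic polynomial over $O$ splits into linear factors.

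A *lifting* of a finite scheme $W\subset\mathbb A^m_k$ is a closed subscheme of $\mathbb A^m_O$ with finite free coordinate ring and special fibre $W$. Liftings of disjoint schemes are disjoint, by Nakayama's lemma.

If $W$ is curvilinear, then at each point $p$ it has a unique subscheme $W_{p,l}$ of each length $l$ up to the local length. A *flagged lifting* of $W$ consists of nested liftings
$$\emptyset=\mathcal W_{p,0}\subset\mathcal W_{p,1}\subset\cdots$$
of these subschemes, for all $p$, such that **every** union $\coprod_p\mathcal W_{p,l_p}$ has a monic ideal. We call these unions *members*, and write $\mathcal W$ for the largest one.

**Lemma 3.** Let $W'\subset\mathbb A_k^{m-1}$ be curvilinear with a flagged lifting $\mathcal W'$. Let $W\subset\mathbb A^1\times W'$ be finite, where the new variable $x$ is the largest.

(a) $W$ has a lifting inside $\mathbb A^1\times\mathcal W'$ whose ideal is monic.

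(b) If $W$ is curvilinear, it has a flagged lifting inside $\mathbb A^1\times\mathcal W'$.

The recursion used for (a) comes from the structure theory of lexicographic bases in two variables [La, CV].

*Proof.* Fix $q\in W'$, with local ring $k[s]/(s^e)$. Lifting $s$ and applying Nakayama's lemma gives
$$\mathcal W'_{q,l}=\operatorname{Spec}O[s]/(G_l),\qquad G_l=\prod_{i\le l}(s-\gamma_i),$$
with all $\gamma_i$ in the maximal ideal of $O$. Put $\gamma_i=0$ for $i>e$.

Call an ideal $\mathfrak B\subset O[s][x]$ *adapted* if $L_j(\mathfrak B)=(G_{e_j})$ for all $j$, where $e_j\le e$ and $e_j=0$ for large $j$. Such an ideal defines a subscheme of $\mathbb A^1\times\mathcal W'_{q,e}$.

Suppose we are given an adapted ideal for every $q$, and let $I$ be the ideal of the union of these subschemes. Each $L_j(I)$ is the ideal of a member of $\mathcal W'$, so $I$ is monic by Lemma 1(c). It therefore suffices to work over one point $q$ and produce adapted ideals.

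(a) Let $\mathfrak b\subset k[s][x]$ define the part of $W$ over $q$. Then $L_j(\mathfrak b)=(s^{e_j})$, where $e\ge e_0\ge e_1\ge\cdots$ and $e_j=0$ for large $j$. Choose $f_j\in\mathfrak b$ of $x$-degree $j$ with leading coefficient $s^{e_j}$. These form a $k[s]$-basis of $\mathfrak b$, and
$$s^{e_j-e_{j+1}}f_{j+1}=xf_j+\sum_{i\le j}c_{ij}f_i\qquad\text{for some }c_{ij}\in k[s].$$
Define $F_0=G_{e_0}$ and
$$(G_{e_j}/G_{e_{j+1}})F_{j+1}=xF_j+\sum_{i\le j}c_{ij}F_i.\tag{4}$$
By induction $G_{e_j}$ divides $F_0,\dots,F_j$. Hence $F_{j+1}$ is a polynomial, and it is divisible by $G_{e_{j+1}}$.

Moreover $F_j$ has $x$-degree $j$, has leading coefficient $G_{e_j}$, and reduces to $f_j$. By (4), the $O[s]$-span of the $F_j$ is an ideal. It is adapted and lifts $\mathfrak b$.

(b) Let $p$ be a point of $W$ over $q$, with coordinates $s=0$, $x=c$. The ideal in $k[s,x]$ of the local piece at $p$ contains an element with nonzero linear part at $p$. After adding a high power of $x-c$, this element is not divisible by $s$. Apply Weierstrass preparation and truncate at a high power of $s$. We obtain a polynomial $P$ in the ideal which is monic in $x$, satisfies $P(0,x)=(x-c)^a$, and defines a curve that is smooth at $p$.

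On this curve $s$ has valuation $a$ at $p$. If $a>1$, then $x-c$ is a uniformizer. So for $l=ab+r$ with $0\le r<a$, the ideal of $W_{p,l}$ is
$$(P,\ s^b(x-c)^r,\ s^{b+1}).$$
Also $l\le ae$, since $s^e$ vanishes on $W_{p,l}$.

Factor $P(\gamma_i,x)=\prod_{j=1}^a(x-\xi_{ij})$, and set
$$P_{i,r}=\prod_{j\le r}(x-\xi_{ij}),\qquad \mathfrak A_{p,l}=(P,\ G_bP_{b+1,r},\ G_{b+1}).$$
These ideals decrease as $l$ increases, and they reduce to the ideals of the $W_{p,l}$. The ring $O[s,x]/(P)$ is free over $O[s]$, so there is an exact sequence
$$0\to O[x]/(P_{b+1,r})\xrightarrow{\ G_b\ }O[s,x]/\mathfrak A_{p,l}\to O[s,x]/(P,G_b)\to0 .$$
The middle term is therefore free of rank $r+ab=l$. Thus we have nested liftings.

It remains to show that $\mathfrak B=\bigcap_p\mathfrak A_{p,l_p}$ is adapted for every choice of lengths $l_p$, where $p$ runs over the points above $q$. Its quotient is free of rank $\sum_pl_p$.

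With $a,b,r$ attached to $(p,l_p)$ as above, put $\mu_p(i)=a$ for $i<b$, $\mu_p(b)=r$, and $\mu_p(i)=0$ for $i>b$. For each $i\geq0$, the ideal $\mathfrak A_{p,l_p}$ contains an element $G_iQ_{p,i}$ with $Q_{p,i}$ monic in $x$ of degree $\mu_p(i)$. Hence $\mathfrak B$ contains $G_i\prod_pQ_{p,i}$. Its leading term is $x^{\mu(i)}s^i$, where $\mu=\sum_p\mu_p$.

The function $\mu$ is nonincreasing, $\mu(e)=0$, and $\sum_i\mu(i)=\sum_pl_p$. By Lemma 1(a), $\mathfrak B$ is monic with standard set $\{(j,i):j<\mu(i)\}$. So $L_j(\mathfrak B)$ is generated by a monic polynomial of degree
$$e_j=\min\{i:\mu(i)\le j\}\le e.$$
It contains $G_{e_j}$, and hence equals $(G_{e_j})$. ∎

*Proof of Theorem B(1).* We use induction on $n$, the case $n=1$ being clear. Let $Z\in H_1^\Delta(k)$.

Splitting multiple roots into distinct roots gives a flagged lifting of $p_n(Z)\subset\mathbb A^1$ with reduced generic fibre. Apply Lemma 3(b) successively to $p_{n-1}(Z),\dots,p_2(Z)$, and then Lemma 3(a) to $Z$. We obtain a monic lifting of $Z$. Its standard set is $\Delta$, by Lemma 1(b).

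The generic fibre of this lifting lies in $V$ by construction, and in $H_1^\Delta$ by openness. Thus $V\cap H_1^\Delta$ is dense in $H_1^\Delta$ over $k$. By Lemma 2 and induction, the étale locus is dense in $V\cap H_1^\Delta$ over $k$. The remaining assertions follow from Theorem A. ∎

*Proof of Theorem B(2).* Let $W$ have standard set $\Gamma$. Choose $q\in W$ and a two-dimensional subspace $T\subset T_qW$. Let $Z$ be the union of $\{0\}\times W$ and $m$ schemes of length two, supported at distinct points $(c_i,q)$ with $c_i\ne0$, and with tangent directions in $k\oplus T$.

These schemes $Z$ form a subset of dimension $3m$ in the Hilbert scheme, and they all satisfy $p_2(Z)=W$. They lie in finitely many strata, each of which has
$$D(\Delta)=2m+\#\Gamma+D(\Gamma).$$
For large $m$ this is less than $3m$. So the closures of the étale loci cannot contain all of them. ∎

**Example.** Smoothness and the count of connected components do not extend from $H_0^\Delta$ to $H_1^\Delta$. Take $\Delta=\{0,e_1,e_2,e_3\}$, for which $d(\Delta)=2$, and variables $x\succ y\succ z$. For $\nu=0,1$, the ideals
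$$\big(z(z-t),\ yz,\ y(y-1),\ xy,\ x(z-\nu t),\ x^2\big)$$
define two families in $H_1^\Delta$. For $t\ne0$ they lie in the two different components of $H_0^\Delta$. At $t=0$ they coincide.

## 5. Proof of Theorem C

Lemma 2 with $h=1$ gives $H^{\Delta\times\{0\}}\cong\mathbb A^1\times H^\Delta$, and this preserves the conditions on embedding dimension. So it suffices to treat $n=3$, where $H_2^\Delta=H^\Delta$. The variables are $x\succ y\succ z$. Over a base ring $B$ we write $R=B[y,z]$.

Following Vakil, we start from Mnëv's theorem.

**Mnëv universality** ([V, §3], [LV]). *Every singularity type occurs on some scheme $X_0$ parametrizing finitely many distinct marked points and distinct marked lines in $\mathbb P^2_{\mathbb Z}$, subject to the following conditions. The first four points are the standard projective frame. For each marked point and marked line, either incidence or non-incidence is prescribed.*

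Fix such an $X_0$. We will construct a standard set $\Delta$ and morphisms
$$X_0\longleftarrow T\xrightarrow{\ \Phi\ }H^\Delta .$$
The left arrow will be smooth. Above every point of $X_0$ there will be a point at which $\Phi$ is smooth.

The construction has three stages:

1. Encode the configuration by ideals $\mathfrak a_v\subset R$.
2. Realize $\bigoplus_vR/\mathfrak a_v$ as a quotient $J/J'$ of monic ideals.
3. Record the inclusions among the $\mathfrak a_v$ by ideals between $J'$ and $J$, and place the corresponding planar schemes at different heights $x$.

The last stage uses the classical device of recording a linear map by its graph.

### 5.1. From configurations to ideals

Replace the normalization in $X_0$ by the open condition that the first four points form a projective frame. This gives the scheme $\mathrm{PGL}_3\times X_0$.

Identify $\mathbb P^2$ with the space of lines in $\langle y^2,yz,z^2\rangle$. The marked points and lines become subbundles $U_2,\dots,U_g$ of ranks one and two. Add $U_0=\langle y^2,yz,z^2\rangle$ and $U_1=0$.

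For $v\ne w$, write $v\to w$ if $v=1$, or $w=0$, or $U_v\subset U_w$ is a prescribed incidence. For every other pair $v\ne w$, the inclusion $U_v\subset U_w$ fails at every point.

Let $X\subset\mathrm{PGL}_3\times X_0$ be the open set where each $U_v$ projects isomorphically onto the span of the first $\operatorname{rk}U_v$ of the monomials $y^2,yz,z^2$. A general projective transformation moves any configuration into $X$. Hence
$$Y:=\mathbb A^2\times X\to X_0$$
is smooth and surjective.

For a point $(b,U)\in Y(B)$, put
$$\eta=y-b_1,\qquad\zeta=z-b_2,\qquad\mathfrak m=(\eta,\zeta),$$
$$\mathfrak a_v=\{q(\eta,\zeta):q\in U_v\}+\mathfrak m^3,\qquad M_v=R/\mathfrak a_v,\qquad M=\bigoplus_{v=0}^gM_v .$$
Let $e_v$ be the generator $1$ of $M_v$. We have $\mathfrak a_0=\mathfrak m^2$ and $\mathfrak a_1=\mathfrak m^3$. By Lemma 1(a), each $\mathfrak a_v$ is monic with a standard set independent of $(b,U)$. Moreover
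$$\mathfrak a_v\cap B[z]=(\zeta^3)\qquad(v\ge1).\tag{5}$$

**Lemma 4.** $\operatorname{End}_R(M)$ is a finite locally free $B$-module whose formation commutes with base change.

*Proof.* If $v=w$ or $v\to w$, then $\operatorname{Hom}_R(M_v,M_w)=R/\mathfrak a_w$. Otherwise it equals $\mathfrak m/\mathfrak a_w$. Indeed, $\mathfrak m\mathfrak a_v\subset\mathfrak m^3\subset\mathfrak a_w$. A constant that multiplies $\mathfrak a_v$ into $\mathfrak a_w$ annihilates the nowhere vanishing map $U_v\to U_0/U_w$, and so is zero. ∎

A *small extension* is a map $B\to\bar B=B/\varepsilon B$, where $B$ is Artin local with residue field $\kappa$, and $\varepsilon\ne0$ lies in the maximal ideal and is annihilated by it. Bars denote objects over $\bar B$.

The next lemma plays a role like that of the "trivial negative tangents" condition in [J].

**Lemma 5 (rigidity).** Let $B\to\bar B$ be a small extension, and let $(\bar b,\bar U)\in Y(\bar B)$ have ideals $\bar{\mathfrak a}_v$. Let $\mathfrak a_v\subset R$ be any ideals with $B$-free quotients that reduce to the $\bar{\mathfrak a}_v$ and satisfy $\mathfrak a_v\subset\mathfrak a_w$ whenever $v\to w$. Then the $\mathfrak a_v$ come from a point of $Y(B)$ lifting $(\bar b,\bar U)$.

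*Proof.* After a translation we may assume $\bar b=0$. The monomials of degree $\le1$ form a basis of $R/\mathfrak a_0$, and those of degree $\le2$ form a basis of $R/\mathfrak a_1$. So there are $\kappa$-linear maps
$$\psi:\kappa[y,z]_2\to\kappa[y,z]_{\le1},\qquad\varphi:\kappa[y,z]_3\to\kappa[y,z]_{\le2}$$
such that
$$q-\varepsilon\psi(q_\kappa)\in\mathfrak a_0,\qquad f-\varepsilon\varphi(f_\kappa)\in\mathfrak a_1$$
for all quadratic forms $q$ and cubic forms $f$ over $B$. Here the subscript $\kappa$ denotes reduction to $\kappa$.

Let $v$ index a marked point. Lift a generator of $\bar U_v$ to $\mathfrak a_v$, and reduce it modulo $\mathfrak a_1\subset\mathfrak a_v$ to degree $\le2$. Since $\mathfrak a_v\subset\mathfrak a_0$, the result has the form $q-\varepsilon\psi(q_\kappa)$.

For $\ell\in\{y,z\}$, multiply this element by $\ell$ and subtract $\ell q-\varepsilon\varphi(\ell q_\kappa)\in\mathfrak a_1$. We get
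$$\varepsilon\big(\varphi(\ell q_\kappa)-\ell\psi(q_\kappa)\big)\in\mathfrak a_v .$$
As $R/\mathfrak a_v$ is free, the polynomial in parentheses lies in the reduction of $\mathfrak a_v$ to $\kappa$. It has degree $\le2$, so it is a scalar multiple of $q_\kappa$.

Thus the linear map $q\mapsto\varphi(\ell q)-\ell\psi(q)$ on $\kappa[y,z]_2$ has the four vectors of a projective frame as eigenvectors. It is therefore a scalar $\lambda_\ell$. Put
$$\partial=\lambda_y\partial_y+\lambda_z\partial_z,\qquad\varphi'=\varphi-\partial,\qquad\psi'=\psi-\partial.$$
Then $\varphi'(\ell q)=\ell\psi'(q)$ for all $q$. Consequently
$$y\psi'(yz)=z\psi'(y^2),\qquad z\psi'(yz)=y\psi'(z^2).$$
So $\psi'(yz)$ is divisible by $yz$. It has degree $\le1$, so it vanishes. It follows that $\psi'=0$ and $\varphi'=0$.

Put $b=(\varepsilon\lambda_y,\varepsilon\lambda_z)$. Since $f-\varepsilon\partial f=f(y-b_1,z-b_2)$, we obtain $\mathfrak m^2\subset\mathfrak a_0$ and $\mathfrak m^3\subset\mathfrak a_1$. Comparing ranks, both inclusions are equalities.

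The modules $U_v=\mathfrak a_v/\mathfrak m^3\subset\mathfrak m^2/\mathfrak m^3$ are now subbundles that lift the $\bar U_v$ and satisfy the prescribed incidences. The other conditions defining $Y$ are open, so they hold automatically. ∎

### 5.2. Realizing $M$ as a quotient of monic ideals

Let $E\subset R$ be the $B$-span of the monomials $y^iz^j$ with $i\le2$ and $j\le5$. Let $Y'\to Y$ parametrize tuples of polynomials
$$c_{wv}\in\mathfrak a_w\cap(\delta_{wv}y^3+E),\qquad0\le w\le v<g,$$
where $\delta_{wv}$ is the Kronecker symbol. Since $E\to R/\mathfrak a_w$ is surjective, $Y'\to Y$ is an affine space bundle.

For a point of $Y'(B)$, define
$$f_0=\zeta^{3g},\qquad\zeta^3f_{v+1}=\sum_{w\le v}c_{wv}f_w\quad(0\le v<g).\tag{6}$$
By induction, $f_v$ is a polynomial divisible by $\zeta^{3(g-v)}$, of $y$-degree $3v$, with leading coefficient $\zeta^{3(g-v)}$. Put
$$J=(f_0,\dots,f_g),\qquad J'=\sum_v\mathfrak a_vf_v .$$

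**Lemma 6.** There is an $R$-linear surjection $\theta:J\to M$ with $\theta(f_v)=e_v$ and kernel $J'$. Both $J$ and $J'$ are monic, with
$$\operatorname{in}(J)=(y^3,z^3)^g,\qquad\operatorname{in}(J')=\sum_v\operatorname{in}(\mathfrak a_v)\,y^{3v}z^{3(g-v)} .$$

*Proof.* Consider the elements
$$y^if_v\quad(i\le2,\ v<g),\qquad y^if_g\quad(i\ge0).$$
They have $y$-degrees $0,1,2,\dots$, and their leading coefficients are monic in $z$. So they are independent over $B[z]$.

Now consider the abstract $R$-module with $g+1$ generators and the $g$ linear relations in (6). The corresponding elements span it over $B[z]$, because the relations make their span stable under $y$. Hence this module maps isomorphically onto $J$, and the displayed elements are a $B[z]$-basis of $J$. Lemma 1(c) shows that $J$ is monic with the stated initial ideal.

In each relation, the coefficient of the $w$-th generator lies in $\mathfrak a_w$. Therefore $J/J'\cong M$ via $f_v\mapsto e_v$. In particular, $R/J'$ is locally free of rank $\operatorname{rk}(R/J)+\operatorname{rk}M$.

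The same calculation applies with $b=0$, the ideals $\operatorname{in}(\mathfrak a_v)$, and $c_{wv}=\delta_{wv}y^3$. It shows that the proposed initial ideal of $J'$ has this same colength. Its monomials are leading terms of elements of $J'$, so Lemma 1(a) applies. ∎

### 5.3. Passing to three variables

The module $M$ has the following *standard idempotents*:

* for each $v$, the projection onto $M_v$;
* for each $v\to w$, the map that sends $e_v$ to $e_v+e_w$ and the other generators to $0$.

Number them $1,\dots,a$.

Let $Y''\to Y'$ parametrize $a$-tuples of arbitrary idempotents $\pi_1,\dots,\pi_a\in\operatorname{End}_R(M)$. By Lemma 4, $Y''$ is a closed subscheme of a vector bundle over $Y'$. It is smooth over $Y'$, because idempotents lift modulo nilpotent ideals.

For a point of $Y''$, put
$$N_{2i-1}=\ker\pi_i,\qquad N_{2i}=\operatorname{im}\pi_i,\qquad J_j=\theta^{-1}(N_j)\quad(1\le j\le2a).$$
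Each $J_j$ is an ideal between $J'$ and $J$, and $R/J_j$ is locally free over $B$.

Consider the vector bundle over $Y''$ of tuples $u_j\in R/J_j$, $1\le j\le2a$. Let $T$ be the open subscheme where the following two conditions hold.

**(T1)** The schemes $V(J_j,x-u_j)\subset\mathbb A^3$ are pairwise disjoint.

**(T2)** The evaluation map
$$M[x]_{<a}\to\bigoplus_{j=1}^{2a}M/N_j,\qquad F\mapsto(F(u_j))_j,$$
is an isomorphism.

In (T2), $u_j$ acts on $M/N_j=J/J_j$, and both sides are locally free of rank $a\operatorname{rk}M$.

By construction $T\to X_0$ is smooth. Call a point of $T$ *special* if its idempotents are the standard ones.

*There is a special point above every point of $X_0$.* Take a geometric point of $Y'$ above the given point, take the standard idempotents, and take the $u_j$ to be constants. The determinant in (T2) is a polynomial in these constants. Suppose that $u_{2i-1}=u_{2i}$ for all $i$ and that these $a$ values are distinct. Then the determinant is nonzero, by Lagrange interpolation and the isomorphisms $M\cong M/N_{2i-1}\oplus M/N_{2i}$. So it is a nonzero polynomial, and general constants satisfy both (T1) and (T2).

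Let $\Delta$ be the standard set of the monomial ideal
$$(\operatorname{in}J')+x^a(\operatorname{in}J)+(x^{2a}).\tag{7}$$
By Lemma 6, it does not depend on the point of $T$.

**Lemma 7.** For every point of $T(B)$, the ideal $I=\bigcap_j(J_j,x-u_j)$ is monic with standard set $\Delta$. Moreover $L_0(I)=J'$ and $L_{2a-1}(I)=J$.

*Proof.* By (T1), $R[x]/I=\prod_jR/J_j$. This is locally free of rank
$$2a\operatorname{rk}(R/J)+a\operatorname{rk}M=a\operatorname{rk}(R/J)+a\operatorname{rk}(R/J')=\#\Delta .$$

The ideal $I$ contains $J'$. It contains $\prod_j(x-\tilde u_j)$, where $\tilde u_j\in R$ represents $u_j$. By (T2), for every $f\in J$ it contains an element $fx^a-F$ with $F\in J[x]_{<a}$.

Thus every monomial in (7) is a leading term of an element of $I$, and Lemma 1(a) applies. The inclusions $J'\subset L_0(I)$ and $J\subset L_{2a-1}(I)$ are equalities by Lemma 1(b) and (c). ∎

All these constructions commute with base change, so they define a morphism $\Phi:T\to H^\Delta$. Every scheme in its image is a disjoint union of graphs over planar schemes, and so has embedding dimension at most two. Theorem C therefore follows from the next proposition.

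### 5.4. Smoothness of $\Phi$

**Proposition 8.** $\Phi$ is smooth at every special point.

*Proof.* We use the infinitesimal criterion for smoothness at a point [EGA IV, 17.14.2]. Let $B\to\bar B$ be a small extension. Let $\bar t\in T(\bar B)$ be centred at a special point, and let $I\in H^\Delta(B)$ lift $\Phi(\bar t)$. We must lift $\bar t$ to a point $t\in T(B)$ with $\Phi(t)=I$.

We repeatedly use the following fact: a map of finite free $B$-modules is an isomorphism if it is one over $\kappa$.

**Step 1: the planar ideals and the idempotents.** The decomposition of the scheme $\Phi(\bar t)$ into $2a$ disjoint pieces extends to $V(I)$, which has the same underlying space. Each piece is flat over $B$. By Nakayama's lemma, $R$ surjects onto its coordinate ring. Hence
$$I=\bigcap_j(J_j,x-u_j),$$
where $R/J_j$ is free and $(J_j,u_j)$ lifts $(\bar J_j,\bar u_j)$.

Define $J'=L_0(I)$ and $J=L_{2a-1}(I)$. By Lemmas 1(c) and 7, these are monic lifts of $\bar J'$ and $\bar J$. Clearly $J'\subset J_j$. Also $J_j\subset J$, because $f\prod_{i\ne j}(x-\tilde u_i)\in I$ for every $f\in J_j$.

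The modules $\mathcal M=J/J'$ and $N_j=J_j/J'$ are free over $B$ and lift their barred counterparts. Therefore $\mathcal M=N_{2i-1}\oplus N_{2i}$. This defines idempotents $\pi_i\in\operatorname{End}_R(\mathcal M)$ lifting the $\bar\pi_i$.

**Step 2: the configuration.** Let $\mathcal M_v$ be the image of the idempotent whose index is that of the standard projection onto the $v$-th summand. It is free over $B$. Since the centre of $\bar t$ is special, we have $\mathcal M=\bigoplus_v\mathcal M_v$, and each $\mathcal M_v$ is a cyclic $R$-module. Write $\mathcal M_v\cong R/\mathfrak a_v$.

The composite $\mathcal M_v\otimes\bar B\to\bar M\to\bar M_v$ is an isomorphism, because it is one over $\kappa$. So $\mathfrak a_v$ lifts $\bar{\mathfrak a}_v$.

If $v\to w$, the corresponding idempotent has a matrix entry $\mathcal M_v\to\mathcal M_w$. This entry is surjective over $\kappa$, hence surjective. Thus $\mathfrak a_v\subset\mathfrak a_w$.

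By Lemma 5, the $\mathfrak a_v$ come from a point $(b,U)\in Y(B)$ lifting $(\bar b,\bar U)$. We obtain a surjection
$$\theta:J\to M=\bigoplus_vR/\mathfrak a_v$$
with kernel $J'$. Its reduction differs from $\bar\theta$ by an automorphism of $\bar M$. By Lemma 4, this automorphism lifts to $M$. So we may assume that $\theta$ lifts $\bar\theta$.

**Step 3: the generators.** By Lemma 1(d), choose $f_v\in J$ lifting $\bar f_v$, with leading term $y^{3v}z^{3(g-v)}$. Let $G_v\in B[z]$ be the leading coefficient of $f_v$ with respect to $y$. It generates each of $L_{3v}(J)$, $L_{3v+1}(J)$ and $L_{3v+2}(J)$. Writing $J_{\le j}$ for the elements of $J$ of $y$-degree at most $j$, we get
$$J_{\le3v+2}=\bigoplus_{w\le v,\ i\le2}B[z]\,y^if_w.\tag{8}$$

We now arrange that $\theta(f_v)=e_v$, without changing anything modulo $\varepsilon$.

Put $F_v=\theta(J_{\le3v+2})$. Since $\eta^3$ annihilates $M$, equation (8) shows that $F_v$ is the $R$-submodule generated by $\theta(f_0),\dots,\theta(f_v)$.

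The filtration of $M$ by the $\theta(J_{\le j})$ has successive quotients $L_j(J)/L_j(J')$. These are free over $B$, because $J$ and $J'$ are monic. Thus $F_v$ is a direct summand of $M$ as a $B$-module, and its reduction is $\bar M_0\oplus\dots\oplus\bar M_v$. It follows that the projection
$$F_v\to M_0\oplus\dots\oplus M_v$$
is an isomorphism of $R$-modules.

Let $\sigma_v:M_v\to F_v$ be the restriction of its inverse. Together the $\sigma_v$ define an automorphism $\sigma$ of $M$. It is the identity modulo $\varepsilon$, and it carries $M_0\oplus\dots\oplus M_v$ onto $F_v$. After replacing $\theta$ by $\sigma^{-1}\theta$, we have
$$\theta(f_v)=\sum_{w\le v}r_{wv}e_w,\qquad r_{wv}\equiv\delta_{wv}\pmod\varepsilon .$$

Composing $\theta$ with a diagonal automorphism makes $r_{vv}=1$. For $w<v$, represent $r_{wv}$ by an element of $\varepsilon R$ of $y$-degree at most two. For $v=1,\dots,g$ in turn, replace $f_v$ by $f_v-\sum_{w<v}r_{wv}f_w$. This preserves reductions, leading coefficients and (8). Now $\theta(f_v)=e_v$.

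**Step 4: the relations.** We treat $v=0,\dots,g-1$ in turn. Since $L_{3v}(J)\subset L_{3v+3}(J)$, the quotient $d_v=G_v/G_{v+1}$ is a monic cubic polynomial in $z$. The element $d_vf_{v+1}-y^3f_v$ lies in $J_{\le3v+2}$. By (8) there is a unique expression
$$d_vf_{v+1}=\sum_{w\le v}c_{wv}f_w,\qquad\deg_y(c_{wv}-\delta_{wv}y^3)\le2 .$$
Applying $\theta$ gives $d_v\in\mathfrak a_{v+1}$ and $c_{wv}\in\mathfrak a_w$. By (5), $d_v=\zeta^3$. By uniqueness over $\bar B$, each $c_{wv}$ lifts $\bar c_{wv}$.

Divide with respect to $z$:
$$c_{wv}=c'_{wv}+\zeta^6r_w,\qquad\deg_zc'_{wv}\le5 .$$
Then $r_w\in\varepsilon R$, $\deg_yr_w\le2$, and $c'_{wv}\in\mathfrak a_w\cap(\delta_{wv}y^3+E)$. Replace $f_{v+1}$ by
$$f_{v+1}-\zeta^3\sum_{w\le v}r_wf_w.$$
This preserves its reduction, its leading coefficient, its image under $\theta$, and all earlier relations. The $v$-th relation now has coefficients $c'_{wv}$.

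Finally, $G_g=1$, so $f_0=G_0=\zeta^{3g}$. Thus $(b,U,c')$ is a point of $Y'(B)$ lifting the given point of $Y'(\bar B)$, and the construction of §5.2 applied to it returns exactly $f_v$, $J$, $\theta$ and $J'$.

Transport the $\pi_i$ to $M$ by $\theta$, and add the $u_j$ from Step 1. The open conditions (T1) and (T2) hold because they hold over $\bar B$. We obtain $t\in T(B)$ lifting $\bar t$, with $\Phi(t)=I$. ∎

Every singularity type of $X_0$ therefore occurs on $H^\Delta$. By Mnëv universality, Theorem C follows. ∎

## References

* [CV] A. Conca, G. Valla, *Canonical Hilbert–Burch matrices for ideals of $k[x,y]$*, Michigan Math. J. 57 (2008).
* [E] D. Erman, *Murphy's law for Hilbert function strata in the Hilbert scheme of points*, Math. Res. Lett. 19 (2012).
* [EGA IV] A. Grothendieck, *Éléments de géométrie algébrique IV*, quatrième partie, Publ. Math. IHÉS 32 (1967).
* [EL] L. Evain, M. Lederer, *Białynicki-Birula schemes in higher dimensional Hilbert schemes of points and monic functors*, Épijournal Géom. Algébrique 5 (2021).
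* [ELR] L. Evain, M. Lederer, B. H. Roune, *Connect Four and graph decomposition*, J. Algebraic Combin.
* [ES] G. Ellingsrud, S. A. Strømme, *On a cell decomposition of the Hilbert scheme of points in the plane*, Invent. Math. 91 (1988).
* [F] J. Fogarty, *Algebraic families on an algebraic surface*, Amer. J. Math. 90 (1968).
* [J] J. Jelisiejew, *Pathologies on the Hilbert scheme of points*, Invent. Math. 220 (2020).
* [La] D. Lazard, *Ideal bases and primary decomposition: case of two variables*, J. Symbolic Comput. 1 (1985).
* [L1] M. Lederer, *Gröbner strata in the Hilbert scheme of points*, J. Commut. Algebra 3 (2011).
* [L2] M. Lederer, *Components of Gröbner strata in the Hilbert scheme of points*, Proc. London Math. Soc. 108 (2014).
* [LV] S. H. Lee, R. Vakil, *Mnëv–Sturmfels universality for schemes*, Clay Math. Proc. 18 (2013).
* [V] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006).
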